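# High-precision quantum algorithms for elliptic equations on convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known quantum algorithms that solve $d$-dimensional elliptic Dirichlet problems to error $\epsilon$ with complexity $\mathrm{poly}(d,\log(1/\epsilon))$ work on a cube and need a very smooth solution. We remove both restrictions. Consider $-\nabla\cdot(A\nabla u)=f$ on any convex domain given by a membership oracle, with Lipschitz coefficients $I\le A(x)\le\kappa I$. We block-encode the solution operator using $O(\sqrt\kappa\log(1/\epsilon))$ queries. The implied constant is independent of the dimension, the shape of the domain, and the smoothness of the solution, and the gate complexity is nearly linear in $d$. The number of coefficient queries is optimal at high precision. For constant $\kappa$, the number of membership queries is optimal up to a factor of $\log\log(1/\epsilon)$. The main ingredient is a Sobolev extension theorem for complements of convex sets with a universal constant.

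## 1 Introduction

Elliptic partial differential equations (PDEs) describe steady states in electrostatics, diffusion, and many other settings. A grid of width $h$ in $d$ dimensions turns such an equation into a linear system with about $h^{-d}$ unknowns. Quantum linear system algorithms [1, 2] can encode its solution in $O(d\log(1/h))$ qubits, but their cost grows with the condition number, which is normally of order $h^{-2}$. Early quantum PDE algorithms [3, 4] therefore have complexity $\mathrm{poly}(1/\epsilon)$.

Childs, Liu, and Ostrander [5] use high-order discretizations to reach complexity $d^2\,\mathrm{poly}(\log(1/\epsilon))$. Their main theorem assumes a cubical domain, constant coefficients with global strict diagonal dominance, and a common bound on derivatives of the solution of all orders. They ask whether one can treat space-dependent equations, improve the dependence on $d$, and make the query complexity independent of high derivatives.

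Two recent papers extend the spectral approach. Wang and Chen [6] allow any constant positive definite coefficient matrix, for analytic solutions satisfying a uniform regularity condition. Ronagh et al. [7] treat variable coefficients and Gevrey solutions, given a stability bound for the discrete system. Both pose the Dirichlet problem on a cube.

A second approach keeps a fine grid and preconditions the system. Tong, An, Wiebe, and Lin [8] do this with the Fourier transform for periodic problems. Deiml and Peterseim [9] implement a multilevel preconditioner on Cartesian grids. Their method allows variable coefficients and needs no high regularity, but its analysis is for fixed $d$ and is carried out on the cube. Reference [10] applies it to neutron diffusion and names irregular domains as a direction for further work.

For irregular domains, References [11, 12] block-encode the discretized differential operator on an enclosing grid. Inverting that operator directly again costs $\mathrm{poly}(1/\epsilon)$. Reference [13] imposes boundary conditions on evolution equations by a penalty term.

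In this paper we treat every convex domain, using only an oracle that decides whether a point lies in it. Theorem 1 block-encodes the solution operator with $O(\sqrt\kappa\log(1/\epsilon))$ queries, Corollary 1 uses it to prepare the solution state, and Theorem 2 gives nearly matching lower bounds. This answers the three questions above for Dirichlet problems in divergence form. To our knowledge, no $\mathrm{poly}(d,\log(1/\epsilon))$ algorithm was known on general convex domains even for the Poisson equation.

| Algorithm | Domain | Coefficients | Assumption on solution | Complexity |
|---|---|---|---|---|
| Spectral [5] | cube | constant, diagonally dominant | all derivatives bounded | $d^2\,\mathrm{polylog}(1/\epsilon)$ |
| Galerkin [6] | cube | constant | analytic | $\mathrm{poly}(d,\log(1/\epsilon))$ |
| Fourier [7] | cube | variable | Gevrey | $\mathrm{poly}(d,\log(1/\epsilon))$, given stability |
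| Multilevel [9] | cube | variable | low regularity | $\mathrm{polylog}(1/\epsilon)$, fixed $d$ |
| Direct inversion of [11, 12] | irregular | constant or variable | low regularity | $\mathrm{poly}(1/\epsilon)$ |
| **This paper** | **any convex** | variable | **none** | $O(\log(1/\epsilon))$ queries, $d\,\mathrm{polylog}(d/\epsilon)$ gates |

*Table 1. Quantum algorithms for Dirichlet problems, suppressing ellipticity constants and ratios of norms. The oracles differ between rows. Section 3.5 compares our model with that of [5].*

Our method belongs to the family of fictitious domain methods [14, 15], which embed the domain in a box and impose the boundary condition as a constraint. Their conditioning is classically governed by a Sobolev extension constant, which deteriorates for thin or sharply pointed domains. We impose the constraint redundantly, through finite differences in Gaussian random directions at all length scales, and this makes the constant universal. The proof adapts Whitney's extension construction [16] and the idea behind Marchaud's inequality [17]. Related trace theorems with dimension-dependent constants appear in [18]. Using a factor of the coefficient matrix to obtain $\sqrt\kappa$ follows [9, 19].

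Section 2 states the problem. Section 3 develops the algorithm, and Section 4 proves the lower bounds. Section 5 discusses limitations and open problems. Appendix A gives the circuits.

## 2 Elliptic PDEs on convex domains

We write $\|\cdot\|$ for $L^2$ and operator norms, and $c,C$ for positive universal constants that may change between occurrences. Functions on a domain are extended by zero.

Let $D\subset(-R,R)^d$ be open and convex, where $R\ge1$ is a power of two. Suppose $D$ contains a ball of radius $r\le1$, whose center need not be known, and that
$$\|v\|\le\|\nabla v\|\qquad\text{for all }v\in H^1_0(D).\tag{2.1}$$
This condition only fixes the unit of length. If $\mu$ is a lower bound on the first Dirichlet eigenvalue of $-\Delta$, dilating the domain by $\sqrt\mu$ gives (2.1).

Let $A(x)$ be a real symmetric matrix field on $[-R,R]^d$ with $I\le A(x)\le\kappa I$ and Lipschitz constant at most $\Lambda$, where $\Lambda\ge1$. We extend $A$ to $\mathbb R^d$ by projecting its argument onto the box, and set
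$$\Gamma:=d\kappa\Lambda R/r .$$
We consider the equation
$$-\nabla\cdot(A\nabla u)=f\ \text{ in }D,\qquad u=\gamma\ \text{ on }\partial D,\tag{2.2}$$
with $f\in L^2(D)$ and $\gamma\in H^2(D)$. Let $G$ be the solution operator for $\gamma=0$, regarded as an operator on $L^2(\mathbb R^d)$. Then $0\le G\le I$ by (2.1), and
$$u=\gamma+Gg,\qquad g:=f+\nabla\cdot(A\nabla\gamma)\ \text{ on }D.$$

Divide $\mathbb R^d$ into cells $h(k+[0,1)^d)$, $k\in\mathbb Z^d$. Let $X\subset L^2(\mathbb R^d)$ be the space of functions constant on each cell, and let $P$ be the orthogonal projection onto $X$. We identify normalized cell indicators with basis states and write $|v\rangle=Pv/\|Pv\|$.

**Problem 1.** We are given $d,R,r,\kappa,\Lambda$ and the following oracles, together with their inverses and controlled versions.

- $O_D$ flips a bit if a given grid point lies in $D$.
- $O_A$ applies, controlled on a grid point $x$, a unitary whose top-left $d\times d$ block $B(x)$ satisfies $B(x)^\dagger B(x)=A(x)/\kappa$.
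- Two data oracles prepare $|g\rangle$ and $|\gamma\rangle$. The norms $\|Pg\|$ and $\|P\gamma\|$ are known, and the oracle for a zero function is omitted.

The goal is to produce a state within $\epsilon$ of $|u\rangle$, where $u$ solves (2.2).

A circuit $U$ is an *$(a,\epsilon)$-encoding* of an operator $T$ if $\|T-a\langle0|U|0\rangle\|\le\epsilon$, where $|0\rangle$ is a state of the ancillas. When $T$ acts on $L^2(\mathbb R^d)$, we extend the block by zero, so the error includes the discretization error.

We use the standard rules for sums and products of encodings, and two further results of Gilyén, Su, Low, and Wiebe [20].

- **Pseudoinversion** (Theorem 56 and Corollary 67 there). Suppose a Hermitian matrix $T$ has an $(O(1),\epsilon')$-encoding and its nonzero eigenvalues have modulus at least $\delta$. Then $n=O(\delta^{-1}\log(1/\epsilon))$ uses give an $(O(1),\epsilon+O(n\sqrt{\epsilon'}))$-encoding of $\delta T^+$. The additional gates per use are linear in the number of ancillas.
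- **Fixed-point amplification** (Theorem 27 there). If a circuit has flagged component $a|\psi\rangle$ with $a\ge\delta$, then $O(\delta^{-1}\log(1/\epsilon))$ uses prepare $|\psi\rangle$ within $\epsilon$ in norm, without knowledge of $a$.

## 3 Gaussian difference method

This section establishes the following results.

**Theorem 1.** *There is a universal constant $C_0$ with the following property. Let $0<\epsilon<1/2$, and let $h\le(\epsilon/(C_0\Gamma))^4$ be a power of $1/4$. Then $G$ has a $(C_0,\epsilon)$-encoding on the grid of width $h$ that uses*
$$O\big(\sqrt\kappa\,\log(1/\epsilon)\big)$$
*queries to $O_D$ and $O_A$, and $d\sqrt\kappa\,\mathrm{polylog}(1/h)$ other gates. All implied constants are universal.*

For the largest permitted $h$, the gate count is $d\sqrt\kappa\,\mathrm{polylog}(\Gamma/\epsilon)$.

**Corollary 1.** *Suppose a bound $\rho\ge(\|g\|+\|\gamma\|)/\|Pu\|$ is known, and $h\le(\epsilon/(2C_0\rho\Gamma))^4$ is a power of $1/4$. Then Problem 1 can be solved with constant success probability and a success flag using $O(\rho)$ data queries, $O(\rho\sqrt\kappa\log(\rho/\epsilon))$ queries to $O_D$ and $O_A$, and $\rho d\sqrt\kappa\,\mathrm{polylog}(1/h)$ other gates.*

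We construct a linear system in Section 3.1 and bound its condition number in Section 3.2 (Lemmas 1–3). Section 3.3 bounds the discretization error (Lemma 4), and Section 3.4 states the cost of encoding the system (Lemma 5). Section 3.5 combines these results.

### 3.1 Linear system

Write $h=\eta^2$ with $\eta=2^{-J}$. We assume throughout that $\Gamma\sqrt\eta$ is below a small universal constant. In particular, cells have diameter at most $\eta$.

Let $D_h$ be the union of the cells whose corner $hk$ lies in $D$. Let $S=\mathbb R^d\setminus D_h$, and let $X_0$ consist of the functions in $X$ that vanish on $S$.

Let $\sigma$ be the signed distance to $\partial D$, negative inside:
$$\sigma(x)=\max_{|\nu|=1}\Big(\nu\cdot x-\sup_{y\in D}\nu\cdot y\Big).$$
This function is convex and $1$-Lipschitz. A maximizing unit vector $\nu(x)$ satisfies
$$\sigma(x+y)\ge\sigma(x)+\nu(x)\cdot y\qquad\text{for all }y.\tag{3.1}$$
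Moreover $\sigma<\eta$ on $D_h$ and $\sigma\ge-\eta$ on $S$.

Let $Z$ be a standard Gaussian vector in $\mathbb R^d$. Put $s_j=2^j\eta$, $t_0=\eta$, and $t_j=\sqrt5\,s_{j-1}$ for $j\ge1$, so that $t_j^2=s_{j-1}^2+s_j^2$. Define
$$
\begin{aligned}
W_*u(x,Z)&=u(x),\\
W_ju(x,Z)&=t_j^{-1}\big[u(x+t_jZ)-u(x)\big],&&j=0,1,\\
W_ju(x,Z)&=t_j^{-1}\big[u(x+2t_jZ)-2u(x+t_jZ)+u(x)\big],&&2\le j\le J.
\end{aligned}
$$
Functions of $(x,Z)$ have squared norm $\int\mathbb E|\cdot|^2dx$. Let $W=(W_*,W_0,\dots,W_J)$.

Each entry of $Wu$ depends on at most three points, which we call its *stencil*. Let $Q$ be the projector that keeps the entries whose stencils lie entirely in $S$. For $u\in X$, we have $QWu=0$ exactly when $u\in X_0$.

To include the coefficients, define the isometry $H:\mathbb C^d\to L^2(Z)$ by $He_i=Z_i$. Let $A_h$ and $B_h$ equal, on each cell, the values of $A$ and $B$ at its corner. Set
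$$\alpha=\kappa^{-1/2},\qquad \mathcal B=HB_hH^\dagger+\alpha(I-HH^\dagger).$$
Writing $\bar v(x)=\mathbb E\,v(x+\eta Z)$, we have $H^\dagger W_0v=\nabla\bar v$. Our discrete energy is
$$a_h(v):=\kappa\|\mathcal BW_0v\|^2=\|W_0v\|^2+\int\langle\nabla\bar v,(A_h-I)\nabla\bar v\rangle\,dx.\tag{3.2}$$
It is positive definite on the finite-dimensional space $X_0$. Using the same symbol for the sesquilinear form, define $G_hf\in X_0$ by $a_h(v,G_hf)=\langle v,f\rangle$ for all $v\in X_0$.

Finally, restrict $W$ to $X$ and define
$$M=(W^\dagger W)^{-1/2},\qquad V=WM,\qquad K=QV,\qquad F=\mathcal BW_0M .$$
The map $V$ is an isometry that depends on neither $D$ nor $A$. The maps $M,K,F$ are contractions. Our linear system has the Hermitian matrix
$$L=\begin{pmatrix}0&F^\dagger&K^\dagger\\F&-\alpha I&0\\K&0&0\end{pmatrix}.\tag{3.3}$$

### 3.2 Condition number

We first show that the additional length scales change the norm by only a constant factor. This is the reason for using second differences: first differences at every scale would multiply the squared norm by about $J$.

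**Lemma 1.** *For $u\in L^2(\mathbb R^d)$,*
$$\|W_0u\|\le\min\{\|\nabla u\|,\,2\|u\|/\eta\},\qquad \|Wu\|\le C(\|u\|+\|W_0u\|),\qquad \|WPu\|\le C\|Wu\|.$$

*Proof.* For $j=0,1$, the form $\|W_ju\|^2$ has Fourier multiplier $2t_j^{-2}(1-e^{-t_j^2|\xi|^2/2})$. This gives the first bound and is within constant factors of $\min\{|\xi|^2,\eta^{-2}\}$. For $j\ge2$ the multiplier is
$$t_j^{-2}\,\mathbb E|e^{it_j\xi\cdot Z}-1|^4\le\min\{3t_j^2|\xi|^4,\,16t_j^{-2}\}.$$
Splitting at $t_j=1/|\xi|$ and summing the geometric series bounds the total by $C\min\{|\xi|^2,\eta^{-2}\}$. This proves the second bound.

Poincaré's inequality on a cube gives $\|v-Pv\|\le(h/\pi)\|\nabla v\|$ in every dimension. Apply this to the part of $u$ with frequencies $|\xi|\le1/\eta$, and use $\|I-P\|\le1$ on the rest. We obtain $\|u-Pu\|\le C\eta\|W_0u\|$. Since $\|W\|\le C/\eta$, the third bound follows. ∎

The next lemma is the central estimate. It bounds the distance from $u$ to $X_0$ using only stencils outside the domain.

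**Lemma 2.** *For every $u\in X$ there is $w\in X$ with $w=u$ on $S$ and $\|Ww\|\le C\|QWu\|$.*

*Proof.* We may assume $u$ is real. Put $\mathcal E=\|QWu\|^2$. It suffices to find $w\in L^2$, since by Lemma 1 we can then replace it with $Pw$.

*Step 1: local averages.* For $0\le j\le J$, let
$$S_j=\{\sigma>s_j\}\subset S,\qquad p_j(x)=\Pr[x+s_jZ\in S_j].$$
By (3.1),
$$p_j(x)\ge\theta:=\Pr[Z_1>3]\qquad\text{whenever }\sigma(x)\ge-2s_j.\tag{3.4}$$
Let $v_j(x)$ and $\mathrm{Var}_j(x)$ be the mean and variance of $u(x+s_jZ)$ conditioned on $x+s_jZ\in S_j$. The function $v_j$ is smooth, and differentiating the Gaussian density gives
$$\nabla v_j(x)=\frac1{s_jp_j(x)}\,\mathbb E\big[Z\,1_{S_j}(x+s_jZ)\,(u(x+s_jZ)-v_j(x))\big].$$
The coordinates of $Z$ are orthonormal, so Bessel's inequality yields
$$|\nabla v_j|^2\le\frac{\mathrm{Var}_j}{s_j^2\,p_j}.\tag{3.5}$$

*Step 2: gluing the averages.* Define the layers
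$$\Sigma_1=\{\sigma\ge-s_1\},\qquad \Sigma_j=\{-s_j\le\sigma<-s_{j-1}\}\quad(2\le j\le J+1).$$
Set $v_{J+1}=0$. On $\Sigma_j$ define
$$v=(1-\phi_j)v_{j-1}+\phi_jv_j,\qquad \phi_j=\max\{0,\,-\sigma/s_{j-1}-1\},$$
and put $v=0$ where $\sigma<-2$. The definitions agree at the interfaces, so $v$ is locally Lipschitz. It equals $v_0$ on $S$, and it lies in $L^2$ by (3.4) and Jensen's inequality.

For $1\le j\le J$, let $Y=x+s_{j-1}Z$ and $Y'=x+s_jZ'$, where $Z'$ is an independent copy of $Z$. Then $U=(Y'-Y)/t_j$ is a standard Gaussian vector. By independence,
$$
\begin{aligned}
m_j(x)&:=\mathbb E\big[1_{S_{j-1}}(Y)\,1_{S_j}(Y')\,|u(Y')-u(Y)|^2\big]\\
&=p_{j-1}p_j\big(\mathrm{Var}_{j-1}+\mathrm{Var}_j+|v_j-v_{j-1}|^2\big).
\end{aligned}
$$
Together with (3.4), (3.5), and $|\nabla\phi_j|\le1/s_{j-1}$, this gives
$$|\nabla v|^2+|\nabla v_{j-1}|^2\le Ct_j^{-2}m_j\qquad\text{a.e. on }\Sigma_j.\tag{3.6}$$

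On the last layer $\Sigma_{J+1}$ we have $|\nabla v|^2\le C\,\mathbb E[(1_Su^2)(x+Z)]$, whose integral is at most $C\mathcal E$. For the first layer, the change of variable $x\mapsto Y$ and the $W_1$ part of $\mathcal E$ give $t_1^{-2}\int m_1\le\mathcal E$.

Let $e=1_S(u-v_0)$. We record two bounds:
$$\int_S|\nabla v_0|^2\le C\mathcal E,\qquad \|e\|^2\le C\eta^2\mathcal E.\tag{3.7}$$
The first follows from (3.6), since $S\subset\Sigma_1$. The second follows from the $W_0$ part of $\mathcal E$, since for $x\in S$,
$$|e(x)|^2\le\theta^{-1}\,\mathbb E\big[1_S(x+\eta Z)\,|u(x+\eta Z)-u(x)|^2\big].$$

*Step 3: the intermediate layers.* We claim that
$$\sum_{j=2}^Jt_j^{-2}\int_{\Sigma_j}m_j\le C\mathcal E.\tag{3.8}$$
A pair contributing to $m_j$ has $Y,Y'\in S_{j-1}$. The complement of $S_{j-1}$ is convex, so it meets the line through $Y$ and $Y'$ in an interval, possibly empty, that contains neither point. Hence at least one of the rays $\{Y'+\lambda U\}_{\lambda\ge0}$ and $\{Y-\lambda U\}_{\lambda\ge0}$ lies in $S_{j-1}$.

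Consider the event that the first ray does, and put $Y''=Y'+t_jU$. Then
$$
\begin{aligned}
\frac{u(Y')-u(Y)}{t_j}={}&-\frac{u(Y'')-2u(Y')+u(Y)}{t_j}+\frac{e(Y'')-e(Y')}{t_j}\\
&+\int_0^1U\cdot\nabla v_0(Y'+\lambda t_jU)\,d\lambda .
\end{aligned}
$$
We square each of the three terms, take its expectation on this event, integrate over $x\in\Sigma_j$, and sum over $j$.

The first term is $-W_ju(Y,U)$, and its stencil lies in $S$. Its total contribution is at most $\mathcal E$. The second contributes at most $4\|e\|^2\sum_jt_j^{-2}\le C\mathcal E$.

For the third term, apply Jensen's inequality in $\lambda$ and substitute $y=x+N$, where $N=s_jZ'+\lambda t_jU$. On our event $y\in S_{j-1}$, while $x\in\Sigma_j$ implies $\sigma(y-N)<0$. By (3.1), this forces $\nu(y)\cdot N>\sigma(y)$. The contribution of scale $j$ is therefore at most
$$\int_0^1\!\int_{S_{j-1}}\mathbb E\Big[|U\cdot\nabla v_0(y)|^2\;1\{\nu(y)\cdot N>\sigma(y)\}\Big]\,dy\,d\lambda .$$
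The variable $\nu(y)\cdot N$ is centered, with standard deviation at most $s_j+t_j\le5s_{j-1}$. By the Cauchy–Schwarz and Chebyshev inequalities, the expectation is at most
$$\sqrt3\,|\nabla v_0(y)|^2\cdot\frac{5s_{j-1}}{\sigma(y)}.$$
For fixed $y$, only scales with $s_{j-1}<\sigma(y)$ occur, and the sum of $s_{j-1}/\sigma(y)$ over these is at most $2$. So the third term contributes at most $10\sqrt3\int_S|\nabla v_0|^2\le C\mathcal E$.

For the other ray, exchange $Y$ and $Y'$ and replace $U$ by $-U$. Then $N=s_{j-1}Z-\lambda t_jU$ obeys the same variance bound, and the argument is unchanged. This proves (3.8), and hence $\|\nabla v\|^2\le C\mathcal E$.

*Step 4: the extension.* Let $w=v+e$. Then $w=u$ on $S$, and Lemma 1 with (3.7) gives
$$\|W_0w\|\le\|\nabla v\|+2\|e\|/\eta\le C\sqrt{\mathcal E}.$$
Wherever $w(x)\ne0$ we have $\sigma(x)\ge-2$, so $\Pr[x+Z\in S]\ge\theta$ by (3.4) with $j=J$. Therefore
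$$\theta\|w\|^2\le2\,\mathbb E\|w(\cdot+Z)-w\|^2+2\|1_Su\|^2\le2\|W_0w\|^2+2\mathcal E.$$
The last step splits the shift by $Z$ into $1/\eta$ shifts by $\eta Z$. Lemma 1 now gives $\|Ww\|^2\le C\mathcal E$. ∎

The condition number bound follows by the usual stability argument for saddle-point systems [21], with the scaling used for augmented least-squares systems [22].

**Lemma 3.** *If $\|G_h\|\le2$, then the nonzero spectrum of $L$ has modulus at least $c\alpha$, and $G_h=M(\alpha L^+)_{11}M$ on $X$.*

*Proof.* We have $\ker K=M^{-1}X_0$. Since $V$ is an isometry, Lemma 2 gives, for $y\perp\ker K$,
$$\|y\|=\min_{v\in X_0}\|W(My-v)\|\le C\|Ky\|.\tag{3.9}$$
Thus $K$ has closed range, and $\|q\|\le C\|K^\dagger q\|$ on that range.

For $v\in X_0$, we have $\|v\|^2\le2a_h(v)$ by hypothesis and $\|W_0v\|^2\le a_h(v)$ by (3.2). Lemma 1 gives $\|Wv\|^2\le Ca_h(v)$, which says that
$$\alpha\|y\|\le C\|Fy\|\qquad\text{for }y\in\ker K.\tag{3.10}$$

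The operator $L$ annihilates $(0,0,q)$ when $K^\dagger q=0$. Take $(y,p,q)$ orthogonal to all such vectors, so that $q\in\operatorname{ran}K$. Let $L(y,p,q)=(b_1,b_2,b_3)$ have norm $\delta$, and write $y=y_0+y_1$ with $y_0\in\ker K$ and $y_1\perp\ker K$.

The third row and (3.9) give $\|y_1\|\le C\delta$. Pairing the first row with $y_0$ and substituting $\alpha p=Fy-b_2$, we find
$$\|Fy_0\|^2=\alpha\langle y_0,b_1\rangle+\langle Fy_0,\,b_2-Fy_1\rangle\le C\delta\|Fy_0\|,$$
using (3.10). Hence $\|Fy_0\|\le C\delta$, and so $\|y_0\|,\|p\|\le C\delta/\alpha$. The first row then gives $\|q\|\le C\|b_1-F^\dagger p\|\le C\delta/\alpha$. This proves the spectral bound.

Now take the right-hand side $(Mf,0,0)$ with $f\in X$. Then $y\in\ker K$ and $p=Fy/\alpha$. Pairing the first row with $M^{-1}v$ gives $a_h(v,\alpha My)=\langle v,f\rangle$ for every $v\in X_0$. Thus $\alpha My=G_hf$. ∎

### 3.3 Error analysis

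Since the condition number does not depend on $h$, any algebraic rate of convergence suffices.

**Lemma 4.** $\|G_h-G\|\le C\Gamma h^{1/4}$.

*Proof.* Let $a(v)=\int\langle\nabla v,A\nabla v\rangle$, $\tau=\sqrt\eta$, and $\beta=\Gamma\tau=\Gamma h^{1/4}$. We construct maps in both directions between $(H^1_0(D),a)$ and $(X_0,a_h)$. Each multiplies the energy norm by at most $1+C\beta$, and moves a function in $L^2$ by at most $C\beta$ times its energy norm.

*Shrinking.* Let $x_0$ be the center of a ball of radius $r$ in $D$. For $w\in H^1(\mathbb R^d)$ supported in $\{\sigma\le\tau r/2\}$, define
$$w^\tau(x)=w\big(x_0+(1+\tau)(x-x_0)\big).$$
Since $\sigma$ is convex and $\sigma(x_0)\le-r$, the function $w^\tau$ is supported in $\{\sigma\le-\tau r/4\}$. As $\eta<\tau r/4$, it follows that $w^\tau\in H^1_0(D)$ and $Pw^\tau\in X_0$.

The support of $w$ lies within $3R\sqrt d$ of $x_0$. Changing variables, and integrating the derivative with respect to $\tau$, give respectively
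$$a(w^\tau)\le(1+\tau)^{2-d}(1+3\Lambda R\sqrt d\,\tau)\,a(w),\qquad \|w^\tau-w\|\le3R\sqrt d\,\tau\|\nabla w\|.\tag{3.11}$$

*From $H^1_0(D)$ to $X_0$.* Map $v$ to $Pw$, where $w=v^\tau$. Since $A_h-I\ge0$, Jensen's inequality in (3.2) gives
$$a_h(w)\le\int\big\langle\nabla w(x),\,\mathbb E[A_h(x-\eta Z)]\,\nabla w(x)\big\rangle\,dx\le(1+2\Lambda\eta\sqrt d)\,a(w).$$
Also $\|w-Pw\|\le h\|\nabla w\|$, so
$$a_h(w-Pw)^{1/2}\le2\sqrt\kappa\,\eta^{-1}h\|\nabla w\|=2\sqrt\kappa\,\eta\|\nabla w\|.$$
With (3.11), these give both required bounds.

*From $X_0$ to $H^1_0(D)$.* Let $v\in X_0$. Bessel's inequality gives $\|\nabla\bar v\|\le\|W_0v\|$, so (3.2) implies $a(\bar v)\le(1+\Lambda\eta)a_h(v)$. Jensen's inequality gives $\|\bar v-v\|\le\eta\,a_h(v)^{1/2}$.

Choose a cutoff $0\le\chi\le1$ that equals $1$ on $\{\sigma\le\eta\}$, vanishes on $\{\sigma\ge\tau r/2\}$, and has $|\nabla\chi|\le4/(\tau r)$. Since $\chi v=v$ and $v\nabla\chi=0$,
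$$\|\chi\bar v-v\|\le\eta\,a_h(v)^{1/2},\qquad a(\chi\bar v)^{1/2}\le a(\bar v)^{1/2}+\frac{4\sqrt\kappa\,\eta}{\tau r}\,a_h(v)^{1/2}.$$
By (3.11), the map $v\mapsto(\chi\bar v)^\tau$ has the required properties.

*Comparison.* For a unit vector $f\in L^2$,
$$\langle f,Gf\rangle^{1/2}=\sup_{v\in H^1_0(D)}\frac{|\langle f,v\rangle|}{a(v)^{1/2}},$$
and the same formula holds for $G_h$ with $X_0$ and $a_h$. The first map gives
$$\langle f,Gf\rangle^{1/2}\le(1+C\beta)\langle f,G_hf\rangle^{1/2}+C\beta,$$
and the second gives the same inequality with $G$ and $G_h$ exchanged. Since $\|G\|\le1$, we obtain $|\langle f,(G-G_h)f\rangle|\le C\beta$. The claim follows because $G-G_h$ is Hermitian. ∎

### 3.4 Block-encoding

The operator $W$ has norm of order $1/\eta$, so multiplying separate encodings of $W$ and $M$ would be too costly. Instead we implement $V=WM$ directly. It commutes with grid translations, so after a quantum Fourier transform it becomes a controlled state preparation. The projector $Q$ requires testing only three points for membership.

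**Lemma 5.** *We can replace $\mathbb R^d$ by a periodic grid with $\mathrm{poly}(1/h)$ cells per coordinate, and $W,Q,H$ by finite matrices, so that Lemma 3 remains valid and $G_h$ changes by $O(h)$. The resulting matrices $M$ and $L$ have $(O(1),h)$-encodings using $O(1)$ queries to $O_D$ and $O_A$ and $d\,\mathrm{polylog}(1/h)$ other gates.*

The proof is in Appendix A.

### 3.5 Main result

*Proof of Theorem 1.* Use the finite matrices of Lemma 5. For $C_0$ large enough, Lemmas 4 and 5 give $\|G_h-G\|\le\epsilon/2$. In particular $\|G_h\|\le2$, so Lemma 3 applies.

Pseudoinversion encodes $\alpha L^+$ with constant normalization, using $n=O(\sqrt\kappa\log(1/\epsilon))$ calls to the encoding of $L$. The error is $\epsilon/4+O(n\sqrt h)$. Select the top-left block and multiply by the encoding of $M$ on both sides. By our bound on $h$, this encodes $G_h$ within $\epsilon/2$. A rotation of one ancilla makes the normalization exactly $C_0$. The query and gate counts follow from Lemma 5. ∎

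*Proof of Corollary 1.* Apply Theorem 1 with error $\epsilon/(2\rho)$, and let $\widetilde G=P\widetilde GP$ be the encoded approximation. Then $\tilde u=P\gamma+\widetilde Gg$ satisfies
$$\|\tilde u-Pu\|=\|P(\widetilde G-G)g\|\le\frac\epsilon2\|Pu\|.$$
Hence $|\tilde u\rangle$ is within $\epsilon$ of $|u\rangle$.

A linear combination of two circuits produces the flagged vector $\tilde u/(\|P\gamma\|+C_0\|Pg\|)$, whose norm is at least $1/(2C_0\rho)$. Amplitude amplification reaches constant success probability in $O(\rho)$ rounds and does not change the flagged state. ∎

**Comparison with the spectral method.** In [5], the domain is a cube and $A$ is a constant matrix given by its entries. We may take $A$ symmetric and positive definite. Global strict diagonal dominance says that $\sum_{i\ne j}|A_{ij}|/A_{ii}<1$.

By the AM-GM inequality, this implies $\sum_{i\ne j}|A_{ij}|/\sqrt{A_{ii}A_{jj}}<1$. By symmetry, each row contributes less than $1/2$ to this sum. Rescaling each coordinate by a power of two therefore gives $I\le A\le12I$ on a box, which is still convex.

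An entry oracle encodes the rescaled $A$ with normalization $O(d)$. Uniform singular value amplification [20, Theorem 30] reduces the normalization to $O(1)$ with $O(d\log(d/h))$ uses. A polynomial approximation of the square root then implements $O_A$ to error $h$, with $\kappa=O(1)$.

Corollary 1 thus costs $\rho\,d\,\mathrm{polylog}(\rho\Gamma/\epsilon)$ entry queries and gates in total. This is independent of the margin of diagonal dominance, whose inverse multiplies a term in the bound of [5]. The factor $\rho$ takes the place of the spectral condition number. Indeed, suppose $\gamma=0$ and $u$ is a polynomial of degree $n$ in each variable. With the first Dirichlet eigenvalue scaled to $\Theta(1)$, the $L^2$ Markov inequality gives $\|f\|/\|u\|=O(n^4)$, the order of the condition number bound in [5].

Two conventions differ. We encode cell averages, whereas [5] encodes values at Chebyshev nodes. We also take inhomogeneous boundary data through an extension $\gamma$ and the corrected source $g$, as in [6], whereas [5] uses a state for each face of the cube.

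## 4 Lower bounds

We now show that Theorem 1 is close to optimal in both oracles.

**Theorem 2.** *Consider circuits that give an $(a,\epsilon)$-encoding of $G$, on any grid and with any normalization $a$ that does not depend on the oracles.*

1. *For $d=2$ and $A=I$, they require $\Omega(\log(1/\epsilon)/\log\log(1/\epsilon))$ queries to $O_D$.*
2. *For $D=(-1,1)$, $\kappa\ge2$, and $\epsilon\le(10\kappa^2)^{-2}$, they require $\Omega(\sqrt\kappa\log(1/\epsilon))$ queries to $O_A$, already with $\Lambda=\mathrm{poly}(\kappa,\log(1/\epsilon))$.*

*Proof.* We use the polynomial method [23]. In both parts the instances are indexed by $\mathbf b\in\{0,1\}^n$, and the oracle's action at each point depends on at most one bit. A circuit with $T$ queries therefore yields a polynomial in $\mathbf b$ of degree at most $T$ that approximates $\langle f,G_{\mathbf b}f\rangle$ within $\epsilon\|f\|^2$.

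*Part 1.* Let $\nu_1,\dots,\nu_n$ be equally spaced unit vectors in the plane, with $n\ge3$. The caps $\{x:\nu_i\cdot x\ge\cos(\pi/2n)\}$ of the unit disk are disjoint. Obtain the convex domain $D_{\mathbf b}$ by removing cap $i$ whenever $b_i=1$. Let $f$ be the indicator of the disk $|x|\le1/2$.

Let $\beta_t$ be Brownian motion with generator $\Delta$. Write $\zeta$ for its exit time from the unit disk and $\zeta_i$ for its hitting time of cap $i$. Then
$$\langle f,G_{\mathbf b}f\rangle=\int f(x)\,\mathbb E_x\int_0^\zeta f(\beta_t)\prod_i\big(1-b_i1\{\zeta_i\le t\}\big)\,dt\,dx,$$
so
$$\sum_{\mathbf b}(-1)^{|\mathbf b|}\langle f,G_{\mathbf b}f\rangle=\int f(x)\,\mathbb E_x\int_0^\zeta f(\beta_t)\,1\{\max_i\zeta_i\le t\}\,dt\,dx.\tag{4.1}$$

Put $\varrho=\cos(\pi/4n)$. The arc of the circle $|x|=\varrho$ within angle $\pi/4n$ of $\nu_i$ lies in cap $i$. By the Poisson kernel formula, a path started in $|x|\le1/2$ first meets that circle in this arc with probability at least $c/n$. It then returns to $|x|=1/2$ before time $\zeta$ with probability $\log(1/\varrho)/\log2\ge c/n^2$.

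Apply the strong Markov property to the caps in turn. After the last return, the expected time spent in $|x|\le1/2$ is a positive constant. Thus (4.1) is at least $(c/n^3)^n$.

The same alternating sum vanishes for every polynomial of degree less than $n$. So $T<n$ implies $(c/n^3)^n\le2^n\epsilon$. This fails when $n$ is a small constant multiple of $\log(1/\epsilon)/\log\log(1/\epsilon)$.

*Part 2.* Let $n=\lceil2\kappa\log^2(1/\epsilon)\rceil$, and let $\varphi_i$ be the tent function of height one on $[(i-1)/n,i/n]$. Define
$$\frac1{A_{\mathbf b}}=\frac1\kappa+\frac12\sum_ib_i\varphi_i .$$
Then $1\le A_{\mathbf b}\le\kappa$, with Lipschitz constant at most $n\kappa^2$.

Writing $\ell(x)=\int_{-1}^x1/A_{\mathbf b}$, the Green function is $\ell(\min\{x,y\})-\ell(x)\ell(y)/\ell(1)$. For $f=1_{(-1,0)}$ and $t=|\mathbf b|/n$, this gives
$$\langle f,G_{\mathbf b}f\rangle=\frac1{3\kappa}-\frac1{\kappa^2(t+8/\kappa)}.$$
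Symmetrization gives a real polynomial $p$ of degree at most $T$ with $|p(t)-(t+8/\kappa)^{-1}|\le\kappa^2\epsilon$ for $t=0,1/n,\dots,1$. The polynomial $q(t)=1-(t+8/\kappa)p(t)$ has degree at most $k=T+1$. It satisfies $|q|\le5\kappa^2\epsilon$ at these points and $q(-8/\kappa)=1$.

If $2k^2>n$, we are done. Otherwise, Markov's inequality $\max|q'|\le2k^2\max|q|$ on $[0,1]$ shows that $|q|\le10\kappa^2\epsilon\le\sqrt\epsilon$ on the whole interval. The extremal property of the Chebyshev polynomial $T_k$ then gives
$$1\le\sqrt\epsilon\;T_k(1+16/\kappa)\le\sqrt\epsilon\,\exp\big(k\sqrt{32/\kappa}\big).$$
Hence $k=\Omega(\sqrt\kappa\log(1/\epsilon))$. Finally $T\ge1$, since the values at $t=0$ and $t=1$ differ by more than $2\epsilon$, so $T\ge k/2$. ∎

## 5 Discussion and open problems

We have shown that the Dirichlet solution operator of any convex domain can be encoded with a number of queries that is logarithmic in the precision and independent of the dimension and the geometry.

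Our universal constants are large, and we have not tried to optimize them. As with other quantum PDE algorithms, estimating a number from the output to precision $\epsilon$ costs a further factor of order $1/\epsilon$. We do not claim an exponential speedup over classical Monte Carlo methods for that task. The lower bounds concern block-encodings, and we have not determined the optimal joint dependence on $\rho$ and $\kappa$ for state preparation.

Several questions remain. Can the factor $\log\log(1/\epsilon)$ between the membership bounds be removed, and can the number of membership queries be made independent of $\kappa$?

Which nonconvex domains admit a version of Lemma 2? Some geometric hypothesis is necessary, since a thin slit can change the solution substantially while containing no grid points.

Finally, can Neumann conditions or variable coefficients in nondivergence form be treated at comparable cost? Discontinuous coefficients may be easier, because Lemmas 1–3 and the circuits do not use continuity of $A$. Only the convergence estimate of Lemma 4 would have to be replaced.

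## Appendix A. Finite registers and circuits

Here we prove Lemma 5. By our standing assumption, $d,\kappa,R\le1/h$.

### A.1 Rounding the Gaussian

Write $x=h(k+\omega)$, with $\omega$ uniform in $[0,1)^d$. The point $x+lt_jZ$ lies in the cell with index $k+o_{j,l}$, where
$$o_{j,l}=\lfloor\omega+lt_jZ/h\rfloor,\qquad l=0,1,2.$$
On $X$, the operators $W$ and $QW$ depend on $(\omega,Z)$ only through these offsets. For each fixed $(\omega,Z)$, they have norm at most $C/\eta$ on $\ell^2(\mathbb Z^d)$.

Let $\Phi$ be the Gaussian distribution function. Round each $\omega_i$ and each $\Phi(Z_i)$ to the midpoint of its dyadic interval of length $2^{-b}$. The rounded values are described by a uniformly random *seed* of $2bd$ bits.

Let $\tilde Z_i$ be $\Phi^{-1}$ of the rounded value, computed to $b$ bits with its sign symmetry preserved. The $\tilde Z_i$ are independent and centered, and
$$|\tilde Z_i|\le C\sqrt b,\qquad \mathbb E|\tilde Z_i-Z_i|^2\le C2^{-cb}.$$
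For the second bound, $(\Phi^{-1})'\le C2^{b/2}$ in the range corresponding to $|Z_i|\le\sqrt{b\ln2}$, and the Gaussian tail controls the rest.

Compute the offsets from the seed, using $b$-bit values of $t_j$. Since $\omega$ is uniform and independent of $Z$, perturbing the argument of one floor function by at most $\delta(Z)$ changes its value with probability at most $2\,\mathbb E\delta(Z)$. So some offset changes with probability
$$p_{\rm bad}\le CdJh^{-1}2^{-cb}.$$

Define $\widetilde W$ and $\widetilde Q$ using the new offsets, and define the isometry $\widetilde He_i=\tilde Z_i/(\mathbb E\tilde Z_i^2)^{1/2}$. Functions of the seed form a subspace of the functions of $(\omega,Z)$, so we can compare the old and new operators directly. For $b$ a sufficiently large constant multiple of $\log(1/h)$,
$$\|\widetilde W-W\|,\ \|\widetilde Q\widetilde W-QW\|\le C\eta^{-1}\sqrt{p_{\rm bad}}\le h^3,\qquad \|\widetilde H-H\|\le h^3.$$

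The form $a_h(v)$ changes by at most $C\kappa\eta^{-2}h^3\|v\|^2\le Ch\|v\|^2$. By Lemma 4 it is bounded below by $\|v\|^2/2$ on $X_0$, so $G_h$ changes by $O(h)$. The second inequality of Lemma 1 persists on $X$.

Lemma 2 also persists. Its statement depends only on the values of $u$ on $S$, so we may assume $u=1_Su$. Then $\|u\|\le\|\widetilde Q\widetilde Wu\|$, and the extension satisfies $\|w\|\le\|Ww\|$. Hence
$$\|\widetilde Ww\|\le2\|Ww\|\le C\|QWu\|\le2C\|\widetilde Q\widetilde Wu\|.$$
From now on we drop the tildes on operators.

### A.2 Passing to a periodic grid

Every stencil now has $\ell^\infty$ diameter less than an integer $\ell=O(\sqrt b)$. Let $\mathcal C_i=[-R-i\ell,R+i\ell)^d$. Use a periodic grid whose side is a power of two and whose fundamental box contains $\mathcal C_{2/h+1}$. It has $\mathrm{poly}(1/h)$ cells per coordinate. A stencil that meets $D_h$ lies in $\mathcal C_1$, so all forms on $X_0$, and hence $G_h$, are unchanged.

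To verify Lemma 2, let $u$ be a function on the periodic grid. The $1/h$ shells $\mathcal C_{i+1}\setminus\mathcal C_{i-1}$, for odd $i<2/h$, are disjoint subsets of $S$. On one of them, the squared norm of $u$ is at most $h\|1_Su\|^2\le\eta^2\|QWu\|^2$.

For this $i$, regard $u'=1_{\mathcal C_i}u$ as a function on the infinite grid. Stencils that cross the boundary of $\mathcal C_i$ lie in the shell, and $\|W\|\le C/\eta$. Therefore $\|QWu'\|\le C\|QWu\|$.

Let $w'$ be the extension of $u'$ from Lemma 2. On the periodic grid, put $w=w'$ on $D_h$ and $w=u$ elsewhere. Separating the stencils that meet $D_h$ from the others gives
$$\|Ww\|^2\le\|Ww'\|^2+\|QWu\|^2\le C\|QWu\|^2.$$

The only estimates used in Lemma 3 are Lemma 2, the second inequality of Lemma 1 on $X_0$, and $\|W_0v\|^2\le a_h(v)$. All three hold for the finite matrices, so Lemma 3 applies to them.

### A.3 Implementing $V$ and $M$

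For a grid frequency $\xi\in[-\pi/h,\pi/h)^d$, we have $W|\xi\rangle=|\xi\rangle\otimes\psi_\xi$. Here $\psi_\xi$ is a function of the label and the seed, with entries
$$1,\qquad t_j^{-1}\big(e^{ih\xi\cdot o_{j,1}}-1\big),\qquad t_j^{-1}\big(e^{ih\xi\cdot o_{j,2}}-2e^{ih\xi\cdot o_{j,1}}+1\big)$$
for the three kinds of stencil. Its squared norm sums over labels and averages over seeds. Thus
$$V|\xi\rangle=|\xi\rangle\otimes\psi_\xi/\|\psi_\xi\|.$$
Put $m(\xi)=1+\min\{|\xi|,1/\eta\}$. We need two estimates.

First, $\|\psi_\xi\|\ge c\,m(\xi)$. Before rounding, the multiplier of $\|W_0u\|^2$ on $X$ at $\xi$ is a convex combination of the continuum multipliers at the frequencies $\xi+2\pi k/h$, $k\in\mathbb Z^d$. These all have length at least $|\xi|$, and the continuum multiplier increases with length. The estimate follows from the proof of Lemma 1 and the entry $1$. Rounding changes $\psi_\xi$ by at most $h^3$.

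Second, almost all entries have modulus at most $Cb\,m(\xi)$. An entry with label $j\ge0$ is bounded by
$$\min\big\{4/\eta,\ t_j^{-1}\big(2|h\xi\cdot o_{j,1}|+|h\xi\cdot o_{j,2}|\big)\big\}.$$
Before rounding, $h\,o_{j,l}=lt_jZ+h\varepsilon$. Given $Z$, the coordinates of $\varepsilon$ are independent, centered, and bounded by $1$. The Gaussian tail bound and Hoeffding's inequality give $|h\xi\cdot o_{j,l}|\le Cb\,t_j|\xi|$, except with probability $Ce^{-b^2}$.

Clipping all entries to modulus $Cb\,m(\xi)$ therefore changes $\psi_\xi$ by at most
$$C\eta^{-1}\big(Je^{-b^2}+p_{\rm bad}\big)^{1/2}\le h^2 .$$

To implement $V$, apply the quantum Fourier transform in each coordinate and prepare the uniform superposition of labels and seeds. Compute the clipped entry divided by $Cb\,m(\xi)$, write it into the amplitude of a flag qubit, and uncompute. This requires $d$ evaluations of $\Phi^{-1}$ and a constant number of inner products of length $d$, all to $O(b)$ bits. The cost is $d\,\mathrm{poly}(b)$ gates.

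For every $\xi$, the flagged amplitude is at least $c/(b\sqrt{J+2})$. Fixed-point amplification on the label, seed, and flag registers therefore prepares $\psi_\xi/\|\psi_\xi\|$ within $O(h^2)$, coherently in $\xi$, using $\mathrm{poly}(b)$ rounds. An inverse Fourier transform completes the circuit.

Since $W_*$ is the identity, we obtain $M$ from $V$ by selecting the label $*$ and unpreparing the uniform seed.

### A.4 Implementing $L$

To encode $Q$, compute the indices of the at most three stencil cells, query $O_D$ at their corners, record whether all lie outside $D$, and uncompute. Corners outside the original box need no query. This uses at most six queries.

To implement $H$, convert $|i\rangle$ reversibly to unary notation, with one qubit per coordinate. Store each Gaussian seed as a sign and a magnitude. Controlled on the unary qubit, prepare the magnitude register with uniform amplitudes if the qubit is $0$, and with amplitudes proportional to $|\tilde Z|$ if it is $1$. The latter costs $\mathrm{poly}(b)$ gates by the same amplification procedure. A Hadamard gate then turns the unary qubit into the sign bit. In total, this implements $H$ within $O(h^2)$ using $d\,\mathrm{poly}(b)$ gates.

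One call to $O_A$ encodes $B_h$. The matrices $\mathcal B$, $F$, $K$, and $L$ are formed from these operators and their adjoints by a constant number of sums, products, and selections of blocks. Hence $L$ has an $(O(1),h)$-encoding with the stated cost. ∎
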